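# Variance asymptotics and Gaussian limits for convex hulls in the ball: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calka, Schreiber and Yukich [*Ann. Probab.* **41** (2013) 50–108] obtain expectation asymptotics, variance asymptotics and a quantitative central limit theorem for the face, volume, Voronoi flower and intrinsic volume measures of a Poisson polytope in the unit ball. We give a short proof of their theorem. An affine change of scale turns the polytopes of all intensities into hulls of subsets of one Poisson process in a solid paraboloid, so that the local face structure is eventually constant. A single statement about empty caps yields all moment and dependence estimates. We also show that the limiting variances are always positive.

## 1. Introduction

Fix $d\ge2$ and $\delta\ge0$. Let $\mathcal P_\lambda$, $\lambda\ge1$, be a Poisson process in the unit ball $\mathbb B^d$ with intensity measure
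$$\nu_\lambda(dx):=\lambda(1-|x|)^\delta\,dx,$$
and let $K_\lambda$ be its convex hull.

Mean values of random polytopes have been studied since Rényi and Sulanke [13]. For uniform points in a smooth body, Reitzner [12] found the order of the variances of the volume and the face numbers, and proved central limit theorems. Schreiber and Yukich [15] found the exact variance asymptotics for the number of vertices of $K_\lambda$. Calka, Schreiber and Yukich [4] then treated all face numbers $f_k$ and intrinsic volumes $V_k$. For $\delta=0$ they show that
$$\lambda^{-(d-1)/(d+1)}\operatorname{Var}f_k(K_\lambda)\qquad\text{and}\qquad\lambda^{(d+3)/(d+1)}\operatorname{Var}V_k(K_\lambda)\tag{1.1}$$
converge to constants given by a paraboloid hull process. These limits come from their main result, Theorem 7.1 of [4], which holds at the level of measures and includes a rate of normal approximation.

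The proof in [4] rescales in polar coordinates. This bends hyperplanes into surfaces depending on $\lambda$, whose geometry must be compared with a limiting geometry of paraboloids. The proof then constructs localization radii, adapts Lemmas 3.1–3.5 of [15], and applies the Chen–Shao theorem [7].

Later papers [5, 9] build on these results. Lachièze-Rey, Schulte and Yukich [10] give another route to the rate for $f_k$ and $V_k$ when $\delta=0$. They combine stabilization with Malliavin–Stein bounds and remove the logarithmic factor, but do not obtain the limits (1.1).

Our goal is an elementary proof of all of Theorem 7.1 of [4], stated below as Theorem 5.1. There are three steps.

- *Rescale affinely.* The ball becomes an ellipsoid inside a fixed paraboloid, and $\mathcal P_\lambda$ becomes a thinning of a fixed Poisson process. The faces at a given point then equal their limits for large $\lambda$.
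- *Localize by empty caps.* Every functional at $x$ is determined by chains of two empty caps starting at $x$. Adding points only destroys empty caps, so one event controls range, size and depth for all functionals, with or without inserted points. No localization estimate is needed in the limit model.
- *Use the same event to truncate.* This leaves bounded summands with a dependency graph of bounded degree, for which Stein's method is short enough to include.

The only probabilistic tools we quote are the Mecke formula and the standard bounds for Stein's equation. The functional limit theorems of [4] (Theorems 4.1 and 8.1 there) are separate results and are not treated here.

Several ingredients have precedents. The scaling exponents and the use of the Mecke formula with dominated convergence are from [4, 15]. The shear that straightens paraboloids is mentioned in Section 3 of [4], but is not used there. Affine normalization near a boundary point is classical; see [1, 12]. Occupied caps and dependency graphs on a logarithmic scale appear in [12]. Regions of dependence that shrink as points are added are the subject of [2].

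## 2. Basic functionals and their scaled versions

Put
$$\beta:=\frac1{d+1+2\delta},\qquad\tau:=(d-1)\beta,\qquad\varepsilon:=\lambda^{-\beta}.$$
The letters $c,C$ denote positive constants which may change from line to line. They depend only on $d$, $\delta$, the test function and the order of the moment considered. We write $\angle(x,y)$ for the angle between nonzero vectors and $\sigma_{d-1}$ for surface measure on $\mathbb S^{d-1}$.

*The functionals.* For finite $\mathcal X\subset\mathbb B^d\setminus\{0\}$ let $K(\mathcal X):=\operatorname{conv}(\mathcal X\cup\{0\})$. A *face* is the intersection of $K(\mathcal X)$ with a supporting hyperplane not passing through $0$, and a *facet* is a face of dimension $d-1$. A point is the *top* of a face if it is the only point of maximal norm in that face. For $x\in\mathcal X$ put
$$\Gamma(x,\mathcal X):=\{y\in\mathbb B^d:\ [0,y]\text{ meets a facet with top }x\}.$$
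For $1\le k\le d$, let $\vartheta_k(y,\mathcal X)$ be the probability that $y+M$ misses $K(\mathcal X)$, where $M$ is a uniform $(d-k)$-dimensional subspace of $y^\perp$.

The class $\Xi$ of [4] consists of the *face functionals*
$$\xi_{f_k}(x,\mathcal X):=\#\{k\text{-faces with top }x\},\qquad0\le k\le d-1,$$
and the *volume-type functionals*
$$\xi(x,\mathcal X):=\int_{\Gamma(x,\mathcal X)}|y|^{-a}\,\vartheta_k(y,\mathcal X)\,dy\tag{2.1}$$
with the following parameters:

- $(k,a)=(d,0)$ gives the defect volume $\xi_r$.
- $(k,a)=(1,0)$ gives the defect volume $\xi_s$ of the Voronoi flower, since $y+y^\perp$ misses $K(\mathcal X)$ exactly when $y$ lies in no ball with diameter $[0,x]$, $x\in\mathcal X$.
- $(k,a)=(k,d-k)$ gives the projection avoidance functional $\xi_{\vartheta_k}$, since $y+M$ misses $K(\mathcal X)$ exactly when $y$ lies outside the projection of $K(\mathcal X)$ onto $M^\perp$.

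If $x\notin\mathcal X$, then $\xi(x,\mathcal X)$ means $\xi(x,\mathcal X\cup\{x\})$. All these functionals are rotation invariant. Adjoining the origin implements the standing assumption $0\in K_\lambda$ of [4]. We check in Section 5 that it affects no conclusion.

*Scaling.* Let $\eta:=0$ for face functionals and $\eta:=(d+1)\beta\le1$ for volume-type functionals. There are at most $(\#\mathcal X)^{k+1}$ faces of dimension $k$, and $|y|^{1-d}$ is integrable on $\mathbb B^d$. Hence
$$\sum_{x\in\mathcal X}\lambda^\eta\xi(x,\mathcal X)\le C(\lambda+\#\mathcal X)^d.\tag{2.2}$$
We abbreviate
$$\xi_x:=\lambda^\eta\xi(x,\mathcal P_\lambda),\qquad\xi_x^y:=\lambda^\eta\xi(x,\mathcal P_\lambda\cup\{y\}),\qquad h_x:=\varepsilon^{-2}(1-|x|).$$

Section 3 proves that the scaled functionals converge. Section 4 bounds their moments and correlations, and Section 5 deduces the theorem.

## 3. The paraboloid hull and local scaling limits

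*The limit model.* In [4] the limit model is built on a Poisson process in $\mathbb R^{d-1}\times\mathbb R_+$ with intensity $h^\delta\,dv\,dh$. We view it through the volume-preserving shear $(v,h)\mapsto(v,t):=(v,h+|v|^2/2)$, which fixes the points $(0,h)$. The half-space becomes the solid paraboloid
$$\Pi:=\{z:\ H(z)\ge0\},\qquad\text{where }H(v,t):=t-|v|^2/2$$
is the *height*. The process becomes a Poisson process $\mathcal P$ in $\Pi$ with intensity $H(z)^\delta dz$.

Let $\mathcal X$ be $\mathcal P$ together with finitely many interior points of $\Pi$, and put $K_\infty:=\operatorname{conv}\mathcal X$. Almost surely, the vertical cylinder over every open ball contains points of $\mathcal P$ with arbitrarily large $t$. So $K_\infty$ projects onto $\mathbb R^{d-1}$ and is stable under upward shifts. Thus there is a finite convex function $\varphi$ with
$$\{t>\varphi(v)\}\subset K_\infty\subset\{t\ge\varphi(v)\}.\tag{3.1}$$
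The shear takes parabolas with quadratic coefficient $-1/2$ to lines. It therefore takes the paraboloid hull $\Phi$ of [4], with its faces, to $K_\infty$ with its ordinary faces.

The top of a face of $K_\infty$ is its point of least height. Let $\Gamma_\infty(z)$ be the set of points of $\Pi$ lying vertically below a facet with top $z$. For $y=(v,t)$ and a subspace $M\subset\mathbb R^{d-1}$, define the flat
$$A(y,M):=\{(v+w,\ t+\langle v,w\rangle):\ w\in M\}.$$
Its points have height $H(y)-|w|^2/2$, so it is the image of the orthogonal paraboloid surface of [4]. In these coordinates the limit functionals of [4] are as follows: $\xi^{(\infty)}_{f_k}(z,\mathcal X)$ counts the $k$-faces of $K_\infty$ with top $z$, and the counterpart of (2.1) is
$$\xi^{(\infty)}(z,\mathcal X):=\int_{\Gamma_\infty(z)}\int\mathbf 1\big(A(y,M)\cap K_\infty=\varnothing\big)\,dM\,dy.\tag{3.2}$$
Here $dM$ is the uniform law on $(d-k)$-dimensional subspaces of $\mathbb R^{d-1}$. For $k=d$ the integrand indicates the complement of $\Phi$, and for $k=1$ it indicates the complement of the growth process $\Psi$ of [4].

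*The affine scaling.* For $x=(x',x_d)\in\mathbb R^{d-1}\times\mathbb R$ put
$$Tx:=\big(\varepsilon^{-1}x',\ \varepsilon^{-2}(1-x_d)\big),\qquad\Pi_\varepsilon:=T\mathbb B^d,\qquad H_\varepsilon(Tx):=h_x.$$
Since $\lambda\varepsilon^{d+1+2\delta}=1$, the image of $\nu_\lambda$ under $T$ has density $H_\varepsilon^\delta$ on the ellipsoid $\Pi_\varepsilon$.

**Lemma 3.1.** *We have $\Pi_\varepsilon\subset\Pi$ and $H_\varepsilon\le H$ on $\Pi_\varepsilon$. Every interior point $z$ of $\Pi$ lies in $\Pi_\varepsilon$ for small $\varepsilon$, and $H_\varepsilon(z)\to H(z)$. There are processes $\mathcal P^\varepsilon\subset\mathcal P$, distributed as $T\mathcal P_\lambda$, such that almost surely $\mathcal P^\varepsilon$ and $\mathcal P$ agree on each bounded set for all small $\varepsilon$.*

*Proof.* If $Tx=z=(v,t)$, then
$$|x|^2=1-2\varepsilon^2H(z)+\varepsilon^4t^2.$$
So $|x|\le1$ implies $H(z)\ge0$. Then $t\ge H(z)\ge0$ gives $|x|\ge1-\varepsilon^2H(z)$, that is, $H_\varepsilon(z)\le H(z)$. The same identity gives the second assertion.

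Now attach to each $z\in\mathcal P$ an independent uniform mark in $(0,1)$. Put $z$ in $\mathcal P^\varepsilon$ if $z\in\Pi_\varepsilon$ and its mark is at most $(H_\varepsilon(z)/H(z))^\delta$. This thinning has the required intensity, and it retains each point of $\mathcal P$ for small $\varepsilon$. ∎

**Lemma 3.2.** *Let $\mathcal A$ be $\{z\}$ or $\{z,z'\}$, where $z,z'$ are interior points of $\Pi$ of different heights. For every $\xi\in\Xi$, almost surely,*
$$\lambda^\eta\xi\big(T^{-1}z,\ T^{-1}(\mathcal P^\varepsilon\cup\mathcal A)\big)\longrightarrow\xi^{(\infty)}(z,\mathcal P\cup\mathcal A)\qquad\text{as }\lambda\to\infty.$$

*Proof.* Let $o_\varepsilon:=T0=(0,\varepsilon^{-2})$ and put
$$K^\varepsilon:=\operatorname{conv}(\mathcal P^\varepsilon\cup\mathcal A\cup\{o_\varepsilon\}),\qquad K_\infty:=\operatorname{conv}(\mathcal P\cup\mathcal A).$$
By (3.1), $K^\varepsilon\subset K_\infty$ for small $\varepsilon$. Conversely, a compact subset of the interior of $K_\infty$ lies in the hull of finitely many points of $\mathcal P\cup\mathcal A$, and so lies in $K^\varepsilon$ for small $\varepsilon$.

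*Faces.* Choose $s>0$ so that the horizontal unit disc centered at $z+(0,s)$ is interior to $K_\infty$. For small $\varepsilon$ both hulls contain this disc. A hyperplane supporting either hull at $z$ therefore has slope at most $s$, with the hull above it.

The points of $\Pi$ on or below hyperplanes through $z$ of slope at most $s$ form a bounded set $\Lambda$. For small $\varepsilon$ the generating sets of the two hulls agree on $\Lambda$, and $o_\varepsilon\notin\Lambda$. Hence the hulls have the same supporting hyperplanes at $z$ and the same faces containing $z$.

The finitely many generating points in $\Lambda$ have distinct heights, and $H_\varepsilon\to H$. So the tops of these faces also agree for small $\varepsilon$. This proves the lemma for face functionals.

*Volumes.* The Jacobian of $T$ is $\varepsilon^{-(d+1)}=\lambda^\eta$, so the scaled functional (2.1) is an integral over $T\Gamma\subset\Lambda$. The facets with top $z$ no longer vary, and the direction from any fixed point to $o_\varepsilon$ tends to the vertical. Thus $\mathbf 1_{T\Gamma}\to\mathbf 1_{\Gamma_\infty(z)}$ almost everywhere. Also $|T^{-1}y|^{-a}\to1$ uniformly on $\Lambda$.

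It remains to treat $\vartheta_k$. Fix $y=(v,t)$ and put $x:=T^{-1}y=(\varepsilon v,1-\varepsilon^2t)$. Choose rotations $R_\varepsilon\to\mathrm{Id}$ taking $e_d$ to $x/|x|$. If $M$ is uniform in $\mathbb R^{d-1}=e_d^\perp$, then $R_\varepsilon M$ is uniform in $x^\perp$. A vector $(\varepsilon w,-\varepsilon^2r)$ is orthogonal to $x$ exactly when $r=\langle v,w\rangle/(1-\varepsilon^2t)$. Hence
$$A_\varepsilon:=T(x+R_\varepsilon M)=\Big\{\Big(v+w,\ t+\frac{\langle v,w\rangle}{1-\varepsilon^2t}\Big):\ w\in M_\varepsilon\Big\},$$
where $M_\varepsilon\to M$ is the projection of $R_\varepsilon M$ onto $\mathbb R^{d-1}$. So $A_\varepsilon\to A(y,M)$.

Put $t_*:=\inf_{w\in M}\big(\varphi(v+w)-\langle v,w\rangle\big)$. If $t>t_*$, then $A(y,M)$ meets the interior of $K_\infty$, so $A_\varepsilon$ eventually meets $K^\varepsilon$. If $t<t_*$, then $A(y,M)$ misses the closure of $K_\infty$. The flats $A_\varepsilon$ pass through $y$ with bounded slopes, so they meet $\Pi$ within a fixed bounded set. By compactness they eventually miss $K_\infty$, and hence $K^\varepsilon$.

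The set of $(v,t,M)$ with $t=t_*$ is null. Bounded convergence now gives (3.2). ∎

## 4. Localization by empty caps

For $u\in\mathbb S^{d-1}$ and $0\le\theta<\pi/2$, the cap with axis $u$ and radius $\theta$ is
$$\operatorname{cap}(u,\theta):=\{y\in\mathbb B^d:\ \langle y,u\rangle\ge\cos\theta\}.$$
Its *base* is the set where equality holds. It is *$\mathcal X$-empty* if $\langle x,u\rangle\le\cos\theta$ for all $x\in\mathcal X$.

The points of this cap make an angle at most $\theta$ with $u$. It contains $\operatorname{cap}(u',\theta')$ whenever $\angle(u,u')+\theta'\le\theta$. For $\theta\le1$ it has width of order $\theta$ and depth of order $\theta^2$. Its volume is then of order $\theta^{d+1}$, and its $\nu_\lambda$-measure is of order $\lambda\theta^{1/\beta}$.

For $x\in\mathcal X$, let $U(x,\mathcal X)$ be the union of all $\mathcal X$-empty caps that meet an $\mathcal X$-empty cap containing $x$.

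**Lemma 4.1.** *The set $U:=U(x,\mathcal X)$ contains $\Gamma(x,\mathcal X)$ and all faces containing $x$. If $\mathcal Y\supset\mathcal X$ is finite and $\mathcal Y\setminus\mathcal X$ misses $U$, then $\xi(x,\mathcal Y)=\xi(x,\mathcal X)$ for all $\xi\in\Xi$.*

*Proof.* The faces containing $x$ are obtained by choosing an empty cap with $x$ on its base and taking the hull of the sample points on that base. Each point of $\Gamma$ lies in such a cap. This gives the first claim.

Every $\mathcal Y$-empty cap is $\mathcal X$-empty, and every $\mathcal X$-empty cap inside $U$ is $\mathcal Y$-empty. So the faces containing $x$, and the set $\Gamma$, are the same for $\mathcal X$ and $\mathcal Y$.

Let $y\in\Gamma$. By separation, $y+M$ misses the hull exactly when some empty cap with axis orthogonal to $M$ contains $y$ off its base. Any such cap lies in $U$. Hence $\vartheta_k(y,\mathcal X)=\vartheta_k(y,\mathcal Y)$. ∎

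For $u\in\mathbb S^{d-1}$ and real $m\ge1$, put
$$\theta:=\varepsilon m^\beta,\qquad D(u,m):=\begin{cases}\operatorname{cap}(u,5\theta),&5\theta\le1,\\ \mathbb B^d,&5\theta>1.\end{cases}$$
In both cases $\nu_\lambda(D(u,m))\le C_0m$ for a constant $C_0$. In both cases we also have $1-|y|\le25\theta^2$ on $D(u,m)$, so
$$h_y\le25m\qquad\text{for }y\in D(u,m).\tag{4.1}$$

**Lemma 4.2.** *Let $D:=D(u,m)$. There is an event $G=G(u,m)$, determined by $\mathcal P_\lambda\cap D$, with $\mathbb P[G^c]\le Ce^{-cm}$ and the following properties. On $G$ we have $\#(\mathcal P_\lambda\cap D)\le Cm$. Moreover, on $G$, for every $x$ with $\angle(x,u)\le\theta$ and every $\mathcal Y$ consisting of $\mathcal P_\lambda$ and at most one further point,*
$$\xi(x,\mathcal Y)=\xi(x,\mathcal Y\cap D)\qquad\text{and}\qquad\lambda^\eta\xi(x,\mathcal Y)\le Cm^{d-1}\mathbf 1(x\in D).\tag{4.2}$$

*Proof.* First require $\#(\mathcal P_\lambda\cap D)\le(2C_0+1)m$. By Markov's inequality for $\exp\#(\mathcal P_\lambda\cap D)$, this fails with probability at most $e^{-m}$.

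If $5\theta\le1$, choose also a $\theta/2$-net $u_1,\dots,u_J$, with $J\le C$, of the directions within angle $4\theta$ of $u$. Require each $\operatorname{cap}(u_j,\theta/2)$ to have a point of $\mathcal P_\lambda$ in its interior. These caps lie in $D$ and have measure at least $cm$. Let $G$ be the event that all the requirements hold. It has the stated probability.

Work on $G$ and put $\mathcal X:=(\mathcal Y\cap D)\cup\{x\}$. We claim that $U(x,\mathcal X)\subset D$. Only the case $5\theta\le1$ needs proof.

Suppose a cap of radius at least $\theta$ contains a point $y$ with $\angle(y,u)\le3\theta$. Move from $y/|y|$ toward its axis through the angle $\theta$, stopping at the axis if it is reached first, and call the resulting direction $u'$. The cap contains $\operatorname{cap}(u',\theta)$, and $\angle(u',u)\le4\theta$. It therefore contains some $\operatorname{cap}(u_j,\theta/2)$ and is not $\mathcal X$-empty.

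Consequently an $\mathcal X$-empty cap containing $x$ has radius less than $\theta$, so its points are within angle $3\theta$ of $u$. An $\mathcal X$-empty cap meeting it then also has radius less than $\theta$, with axis within $4\theta$ of $u$. Such a cap lies in $D$, which proves the claim.

Lemma 4.1 now gives the equality in (4.2). If $x\notin D$, no face contains $x$ and the functional vanishes. The number of $k$-faces containing $x$ is at most $(\#\mathcal X)^k\le Cm^{d-1}$. A scaled volume-type functional is at most
$$\varepsilon^{-(d+1)}\int_D|y|^{1-d}\,dy\le C(\theta/\varepsilon)^{d+1}\le Cm.\qquad∎$$

Define
$$c_\lambda(x,y):=\mathbb E[\xi_x^y\xi_y^x]-\mathbb E\xi_x\,\mathbb E\xi_y,\qquad\rho(x,y):=h_x+h_y+\angle(x,y)/\varepsilon.$$

**Lemma 4.3.** *For each $p\ge1$, uniformly in $x$, $y$ and $\lambda$,*
$$\|\xi_x\|_p+\|\xi_x^y\|_p\le Ce^{-ch_x},\tag{4.3}$$
$$|c_\lambda(x,y)|+\|\xi_x^y-\xi_x\|_2\le Ce^{-c\rho(x,y)}.\tag{4.4}$$

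*Proof.* Apply Lemma 4.2 with $u=x/|x|$. For every $m\ge1$, each of $\xi_x$ and $\xi_x^y$ exceeds $Cm^{d-1}$ with probability at most $Ce^{-cm}$. So their moments of every order are bounded. If $h_x\ge26$, take $m=h_x/26$. Then $x\notin D$ by (4.1), so both variables vanish on $G$. The Cauchy–Schwarz inequality gives (4.3).

For (4.4) it suffices to bound the left side by each of $Ce^{-ch_x}$, $Ce^{-ch_y}$ and $Ce^{-c\alpha/\varepsilon}$, where $\alpha:=\angle(x,y)$, and then take the geometric mean.

The first bound follows from (4.3), as does the second for $c_\lambda$. If $h_y\ge26$, then $\xi_x^y=\xi_x$ on $G(x/|x|,h_y/26)$, by (4.1) and (4.2). With (4.3), this completes the second bound.

For the third we may assume $\alpha\ge20\varepsilon$. Choose $m$ so that $\theta=\alpha/20$. Then $m\ge\alpha/(20\varepsilon)$. The caps $D(x/|x|,m)$ and $D(y/|y|,m)$ have radius $\alpha/4$, so they are disjoint, the first misses $y$, and the second misses $x$. By Lemma 4.2, the variables
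$$Z_x:=\xi_x\mathbf 1_{G(x/|x|,m)}=\xi_x^y\mathbf 1_{G(x/|x|,m)},\qquad Z_y:=\xi_y\mathbf 1_{G(y/|y|,m)}=\xi_y^x\mathbf 1_{G(y/|y|,m)}$$
are independent. By (4.3), both $\xi_x$ and $\xi_x^y$ are within $Ce^{-cm}$ of $Z_x$ in $L^2$, and likewise with $x$ and $y$ exchanged. The third bound follows. ∎

## 5. Variance asymptotics and Gaussian limits

For $\xi\in\Xi$ let $\mu_\lambda^\xi:=\sum_{x\in\mathcal P_\lambda}\xi(x,\mathcal P_\lambda)\delta_x$. For $g\in\mathcal C(\mathbb B^d)$ put
$$F_\lambda:=\langle g,\lambda^\eta\mu_\lambda^\xi\rangle=\sum_{x\in\mathcal P_\lambda}g(x)\xi_x.$$
For $z,z'\in\Pi$ let
$$\varsigma(z,z'):=\mathbb E\big[\xi^{(\infty)}(z,\mathcal P\cup\{z'\})\,\xi^{(\infty)}(z',\mathcal P\cup\{z\})\big]-\mathbb E\xi^{(\infty)}(z,\mathcal P)\,\mathbb E\xi^{(\infty)}(z',\mathcal P),$$
and define
$$\sigma^2(\xi^{(\infty)}):=\int_0^\infty\Big(\mathbb E\big[\xi^{(\infty)}((0,h),\mathcal P)^2\big]+\int_\Pi\varsigma((0,h),z)H(z)^\delta\,dz\Big)h^\delta\,dh.\tag{5.1}$$
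Undoing the shear shows that this is the constant (7.4) of [4].

**Theorem 5.1** (Calka, Schreiber and Yukich). *Let $\xi\in\Xi$ and $g\in\mathcal C(\mathbb B^d)$. Then*
$$\lim_{\lambda\to\infty}\lambda^{-\tau}\mathbb EF_\lambda=\int_0^\infty\mathbb E\xi^{(\infty)}((0,h),\mathcal P)\,h^\delta dh\int_{\mathbb S^{d-1}}g\,d\sigma_{d-1}.\tag{5.2}$$
*The integrals in (5.1) converge absolutely, and*
$$\lim_{\lambda\to\infty}\lambda^{-\tau}\operatorname{Var}F_\lambda=V[g]:=\sigma^2(\xi^{(\infty)})\int_{\mathbb S^{d-1}}g^2\,d\sigma_{d-1}.\tag{5.3}$$
*The variables $\lambda^{-\tau/2}(F_\lambda-\mathbb EF_\lambda)$ converge in law to $N(0,V[g])$. If $V[g]>0$, then*
$$\sup_t\Big|\mathbb P\Big[\frac{F_\lambda-\mathbb EF_\lambda}{\sqrt{\operatorname{Var}F_\lambda}}\le t\Big]-\mathbb P[N(0,1)\le t]\Big|=O\big(\lambda^{-\tau/2}(\log\lambda)^{3d}\big).\tag{5.4}$$

*Remarks.* (i) The logarithm in [4] carries the larger exponent $3d+4\delta+1$.

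(ii) In [4] the rate is stated for $\sigma^2(\xi^{(\infty)})>0$ and $g$ not identically zero. This must mean not identically zero *on the sphere*, which gives our condition $V[g]>0$. Indeed, if $g$ vanishes near the sphere, then $\mathbb P[F_\lambda=0]\to1$ and (5.4) fails.

(iii) Proposition 5.1 below shows that $\sigma^2(\xi^{(\infty)})$ is always positive.

We need one more lemma. It is a form of a bound of Rinott [14], and the smoothing step is of the kind used by Bolthausen [3]. Recall that in a *dependency graph*, disjoint vertex sets joined by no edge index independent families of variables.

**Lemma 5.1.** *Let $Y_1,\dots,Y_n$ be centered, with $|Y_i|\le b$, and suppose that $S:=\sum_iY_i$ has variance $1$. If the $Y_i$ have a dependency graph with all degrees less than $N$, then*
$$\Delta:=\sup_t\big|\mathbb P[S\le t]-\mathbb P[N(0,1)\le t]\big|\le C_N\,nb^3.$$

*Proof.* Let $S_i$ be the sum of $Y_i$ and its neighbors, so that $|S_i|\le s:=Nb$. Put $q:=nbs^2=N^2nb^3$. Since $Y_i$ is independent of $S-S_i$, we have $1=\mathbb E\sum_iY_iS_i\le nbs$. Hence $s\le q$. The variables $Y_iS_i$ and $Y_jS_j$ are independent when $i$ and $j$ are at graph distance more than $3$, so
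$$\Big\|1-\sum_iY_iS_i\Big\|_2\le C_N\sqrt n\,b^2\le C_Nq.$$

Fix $t$. Let $\chi$ equal $1$ on $(-\infty,t]$, equal $0$ on $[t+4q,\infty)$, and be linear in between. Stein's equation
$$f'(w)-wf(w)=\chi(w)-\mathbb E\chi(N(0,1))$$
has a solution with $|f|\le2$ and $|f'|\le2$ [6, Lemma 2.4]. Using $\mathbb E[Y_if(S-S_i)]=0$, we obtain
$$\mathbb E\chi(S)-\mathbb E\chi(N(0,1))=\mathbb E\Big[f'(S)\Big(1-\sum_iY_iS_i\Big)\Big]+\sum_i\int_0^1\mathbb E\big[Y_iS_i\big(f'(S)-f'(S-rS_i)\big)\big]\,dr.$$
The first term has absolute value at most $C_Nq$. By Stein's equation,
$$|f'(S)-f'(S-rS_i)|\le2s(|S|+1)+\frac s{4q}\mathbf 1(t-s\le S\le t+4q+s).$$
The indicated event has probability at most $6q+2\Delta$. So the second term has absolute value at most
$$nbs\Big(4s+\frac{s(6q+2\Delta)}{4q}\Big)\le6q+\frac\Delta2.$$
Passing from the functions $\chi$ to indicators of half-lines costs at most $4q$. Thus $\Delta\le C_Nq+\Delta/2$. ∎

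*Proof of the limits (5.2) and (5.3).* The Mecke formula [11, Theorem 4.4] states that, for a Poisson process $\mathcal Q$ of intensity $\nu$ and $f\ge0$,
$$\mathbb E\sum_{x_1,\dots,x_j\in\mathcal Q\text{ distinct}}f(x_1,\dots,x_j,\mathcal Q)=\int\mathbb Ef(x_1,\dots,x_j,\mathcal Q\cup\{x_1,\dots,x_j\})\,d\nu^j.$$
It gives
$$\mathbb EF_\lambda=\int g(x)\,\mathbb E\xi_x\,\nu_\lambda(dx),$$
$$\operatorname{Var}F_\lambda=\int g(x)\Big(g(x)\,\mathbb E[(\xi_x)^2]+\int g(y)c_\lambda(x,y)\,\nu_\lambda(dy)\Big)\nu_\lambda(dx).$$
Write $x=(1-\varepsilon^2h)u$, with $u\in\mathbb S^{d-1}$ and $0<h<\varepsilon^{-2}$. For fixed $u$, choose a rotation $R$ with $Re_d=u$ and write $y=RT^{-1}z$, with $z=(v,t)\in\Pi_\varepsilon$. Then
$$\nu_\lambda(dx)=\lambda^\tau(1-\varepsilon^2h)^{d-1}h^\delta\,dh\,d\sigma_{d-1}(u),\qquad\nu_\lambda(dy)=H_\varepsilon(z)^\delta\,dz.\tag{5.5}$$

Fix $u$, $h$ and $z$, with $0<H(z)\ne h$, and let $\lambda\to\infty$. Both $g(x)$ and $g(y)$ tend to $g(u)$. Rotation invariance, Lemma 3.2 and the uniform integrability supplied by (4.3) give
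$$\mathbb E[(\xi_x)^j]\to\mathbb E\big[\xi^{(\infty)}((0,h),\mathcal P)^j\big]\quad(j=1,2),\qquad c_\lambda(x,y)\to\varsigma((0,h),z).$$

By (4.3), the one-point terms are dominated by $Ce^{-ch}$. For the two-point term put $\alpha:=\angle(x,y)$. Then
$$t=\varepsilon^{-2}(1-|y|\cos\alpha)\le h_y+(\alpha/\varepsilon)^2,$$
so $\rho(x,y)\ge h+\sqrt t-1$. Since $H_\varepsilon\le H\le t$, it follows that
$$e^{-c\rho(x,y)}H_\varepsilon(z)^\delta\le Ce^{-ch}\,t^\delta e^{-c\sqrt t}.\tag{5.6}$$
The function $t^\delta e^{-c\sqrt t}$ is integrable on $\Pi$, because $|v|^2\le2t$ there. By (4.4) and dominated convergence we obtain (5.2), (5.3) and the absolute convergence of (5.1). ∎

*Exceptional events.* Suppose $F'$ agrees with $F_\lambda$ outside an event of probability $O(\lambda^{-4d-4})$, and $|F'|\le C(\lambda+\#\mathcal P_\lambda)^d$. By (2.2) and Hölder's inequality,
$$\|F'-F_\lambda\|_2=O(\lambda^d\cdot\lambda^{-d-1})=O(\lambda^{-1}).$$
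So the means, standard deviations and distribution functions of the two variables differ by $O(\lambda^{-1})$. If $V[g]>0$, the variances tend to infinity, and the normal distribution functions with these parameters also differ by $O(\lambda^{-1})$. Hence each assertion of Theorem 5.1 holds for $F'$ if and only if it holds for $F_\lambda$.

This justifies adjoining the origin. The origin is interior to $K_\lambda$ once every open orthant contains a point of $\mathcal P_\lambda$, and this fails with probability at most $2^de^{-c\lambda}$.

*Proof of the Gaussian limit and the rate (5.4).* If $V[g]=0$, convergence in law follows from (5.3). Assume $V[g]>0$. It then suffices to prove (5.4).

Take $m:=L\log\lambda$ with $L$ a large constant, and $\theta:=\varepsilon m^\beta$. Let $u_1,\dots,u_n$ be a maximal $\theta$-separated subset of $\mathbb S^{d-1}$, so that $n\le C\lambda^\tau$. Partition the sphere into Borel sets $Q_i$, each within angle $\theta$ of $u_i$. Put
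$$X_i:=\mathbf 1_{G(u_i,m)}\sum_{x\in\mathcal P_\lambda,\ x/|x|\in Q_i}g(x)\xi_x,\qquad F':=\sum_{i=1}^nX_i.$$
Then $\mathbb P[F'\ne F_\lambda]\le C\lambda^{\tau-cL}$, so for large $L$ we may replace $F_\lambda$ by $F'$. In particular, $\operatorname{Var}F'\ge c\lambda^\tau$ for large $\lambda$.

By Lemma 4.2, $|X_i|\le Cm^d$, and $X_i$ is determined by $\mathcal P_\lambda\cap D(u_i,m)$. Joining $i$ and $j$ when $\angle(u_i,u_j)\le10\theta$ therefore gives a dependency graph, with degrees bounded in terms of $d$. Apply Lemma 5.1 to $Y_i:=(X_i-\mathbb EX_i)/\sqrt{\operatorname{Var}F'}$, with $b=Cm^d\lambda^{-\tau/2}$. It gives the bound $Cnb^3\le C\lambda^{-\tau/2}m^{3d}$. This completes the proof of Theorem 5.1. ∎

*Positivity of the limiting variances.* The following complement is not needed for Theorem 5.1. In [4], positivity is proved for the volume-type functionals. For faces it is taken from [12] when $\delta=0$ and left open when $\delta>0$. Variance lower bounds for the closely related beta polytopes are due to Fodor and Grünfelder [8]. An argument of Cramér–Rao type covers all cases at once.

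**Proposition 5.1.** *For every $\xi\in\Xi$ and $\delta\ge0$, we have $\sigma^2(\xi^{(\infty)})>0$.*

*Proof.* Take $g\equiv1$. We first check that the limit in (5.2) is positive. Almost every choice of $d-1$ points of height less than $h$ spans, with $(0,h)$, a hyperplane that cuts off a bounded part of $\Pi$. That part avoids $\mathcal P$ with positive probability. By the Mecke formula, $(0,h)$ is therefore the top of a facet with positive probability. On this event the face functionals are at least $1$. The integral (3.2) is positive too, since its integrand equals $1$ at the points of $\Gamma_\infty$ of small enough height.

Thus $e(\lambda):=\lambda^{-\eta}\mathbb EF_\lambda$ satisfies
$$e(\lambda)\sim A\lambda^{\tau-\eta},\qquad\text{with }A>0\text{ and }\tau\ne\eta.\tag{5.7}$$

Let $\psi(x)$ be the expected change in $F_\lambda$ when $x$ is added to $\mathcal P_\lambda$. By the Mecke formula,
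$$\psi(x)=\mathbb E\xi_x+\int\mathbb E[\xi_y^x-\xi_y]\,\nu_\lambda(dy).$$
Lemma 4.3 and (5.6) give $|\psi(x)|\le Ce^{-ch_x}$. Hence $\int|\psi|^{1/2}d\nu_\lambda\le C\lambda^\tau$ by (5.5).

Again by the Mecke formula, the variance of $\sum_{x\in\mathcal P_\lambda}\psi(x)$ and its covariance with $F_\lambda$ both equal $\int\psi^2d\nu_\lambda$. The Cauchy–Schwarz inequality gives $\int\psi^2d\nu_\lambda\le\operatorname{Var}F_\lambda$.

Expand $e(\lambda)$ according to the number of Poisson points and differentiate term by term, as (2.2) permits. This yields $\lambda^{1+\eta}e'(\lambda)=\int\psi\,d\nu_\lambda$. By Hölder's inequality,
$$\lambda^{1+\eta}|e'(\lambda)|\le\Big(\int\psi^2d\nu_\lambda\Big)^{1/3}\Big(\int|\psi|^{1/2}d\nu_\lambda\Big)^{2/3}\le C(\operatorname{Var}F_\lambda)^{1/3}\lambda^{2\tau/3}.$$
If $\sigma^2(\xi^{(\infty)})=0$, the right side is $o(\lambda^\tau)$. Then $e(2\lambda)-e(\lambda)=o(\lambda^{\tau-\eta})$, which contradicts (5.7). ∎

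*Face numbers and intrinsic volumes.* Suppose the origin is interior to $K_\lambda$. The total mass of $\mu_\lambda^\xi$ is then $f_k(K_\lambda)$ for $\xi=\xi_{f_k}$. For $\xi=\xi_{\vartheta_k}$, Kubota's formula gives
$$V_k(\mathbb B^d)-V_k(K_\lambda)=\binom{d-1}{k-1}\kappa_{d-k}^{-1}\,\mu_\lambda^\xi(\mathbb B^d),\qquad1\le k\le d,$$
where $\kappa_j$ is the volume of $\mathbb B^j$. Taking $g\equiv1$ in Theorem 5.1 therefore yields
$$\lambda^{-(d-1)\beta}\operatorname{Var}f_k(K_\lambda)\to d\kappa_d\,\sigma^2\big(\xi_{f_k}^{(\infty)}\big),$$
$$\lambda^{(d+3)\beta}\operatorname{Var}V_k(K_\lambda)\to\binom{d-1}{k-1}^2\frac{d\kappa_d}{\kappa_{d-k}^2}\,\sigma^2\big(\xi_{\vartheta_k}^{(\infty)}\big).$$
The limits are positive, and the standardized variables satisfy (5.4). The second limit includes the volume ($k=d$) and, up to a constant factor, the mean width ($k=1$). For $\delta=0$ these are the limits in (1.1).
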